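\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{plain}

\title{A Short Proof That Few Value Queries Suffice for EF1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dupr\'e la Tour and Igarashi showed that, for $n$ agents with nonnegative
additive valuations over $m$ goods, an allocation that is envy-free up to
one good (EF1) can be found deterministically in polynomial time with
$O(n^5\log^2 m)$ value queries. We give a shorter, self-contained proof,
which also lowers the bound to $O(n^4\log^2 m)$. Their algorithm restarts
after each failed attempt, and a potential function bounds the number of
restarts. We replace this mechanism with a counting argument: if the goods
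are cut into $2n$ lots and each agent takes one good, at least half of the
lots are left intact.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

When goods cannot be divided, it may be impossible to prevent one agent
from envying another. The usual substitute for envy-freeness is
\emph{envy-freeness up to one good} (EF1)~\cite{Budish11}, which tolerates
envy as long as it disappears when a single good is taken out of the envied
bundle. The envy-cycle elimination algorithm of Lipton et al.~\cite{LMMS04}
always finds such an allocation.

That algorithm handles the goods one by one, which is costly when a few
agents share very many goods. In the \emph{value-query model}, an agent
can report her value for a whole bundle at once, so one may hope to ask
far fewer questions than there are goods. Oh, Procaccia, and
Suksompong~\cite{OPS21} achieved $O(\log m)$ queries for $m$ goods and up to
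three additive agents. Dupr\'e la Tour and Igarashi~\cite{DI26} recently
handled any number $n$ of additive agents with $O(n^5\log^2 m)$ queries and
polynomial running time. This paper gives a simpler proof of their theorem.

\subsection{Our results}

\begin{theorem}[Value queries]
\label{thm:main}
Let $n\ge2$ agents have nonnegative additive valuations over $m>n$ goods.
A complete EF1 allocation can be computed deterministically with
$O(n^4\log^2 m)$ value queries, in time polynomial in $n$ and $m$ in the
exact real-arithmetic model.
\end{theorem}

This is Theorem~1.1 of~\cite{DI26}, in the same model, with a query bound
that is smaller by a factor of $n$. Everything that the proof uses is
proved below.

\subsection{Closest earlier work}
\label{sec:closest}

The algorithm of~\cite{DI26} sets aside a core of goods, divides the other
goods by fractional consensus, and completes the result by envy-cycle
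elimination. If the outcome fails a test, it enlarges the core and starts
again. The number of attempts is bounded through a trimmed value of the
core, a separate search that makes this value large enough initially, and
a doubling argument.

We keep two ideas from that paper. Lemma~\ref{lem:split} is their sparse
consensus construction (their Lemma~3.1) in condensed form, and the
summation in Lemma~\ref{lem:completion} is a shortened variant of the one in
their Lemma~3.2. The new steps are the reduction to one reserved good per
agent and the halving argument of Lemma~\ref{lem:reserves}, which finds these
goods. They remove the need for the test, the trimmed value, the initial
search, and the doubling argument.

Lin, Liu, Tao, and Zhou~\cite{LLTZ26} find an EF1 allocation of goods or
chores with $O(n^8\log m)$ queries that only compare two bundles. Their
queries are weaker than ours and their dependence on $m$ is better. Their
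proof uses a topological matching theorem and a search over vectors of cut
positions. As noted in~\cite{DI26}, a direct implementation takes
$m^{O(n)}$ time.

\subsection{Proof overview}

\paragraph{Balanced splits.}
With few queries, any set $S$ can be divided into $n$ \emph{bases} and at
most $n^2$ \emph{loose} goods so that no agent values a base above a $1/n$
fraction of $S$. Such splits of disjoint sets can be merged.

\paragraph{One reserved good per agent.}
After envy-cycle elimination inserts the loose goods into the bases, an
agent's envy is at most her value for her favorite loose good. If every
agent has a \emph{reserve}, a good kept outside the split that she likes at
least as much as each loose good, then handing out the reserves gives EF1.

\paragraph{Half of the lots stay intact.}
The difficulty is that the loose goods are known only after the split is
computed, and taking one of them as a reserve may ruin the split. We
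therefore cut the goods into $2n$ lots, split each lot separately, and let
every agent take her favorite remaining loose good. This ruins at most $n$
lots. The other lots are accepted for good, because every agent has passed
over their loose goods. We repeat on what is left of the ruined lots, which
is less than half of the goods.

\subsection{Related work}

The consensus construction of~\cite{DI26} builds on Goldberg et
al.~\cite{GHIMS22}, who reduce the number of divided goods by linear
algebra, and on Alon and Graur~\cite{AG21}, who repeatedly halve the pieces
that remain divided. Letting one valuable good per agent absorb all
remaining envy is familiar from the analysis of round-robin~\cite{CKMPSW19}.
Yamagata and Sumita~\cite{YS26} use this idea to obtain EF1 with few
comparison queries when the agents can be matched to goods of high value.

\section{Preliminaries}
\label{sec:preliminaries}

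\subsection{Allocation and fairness}

Let $[n]=\{1,\ldots,n\}$ be the agents and $M$ the set of $m$ goods. Agent
$i$ assigns a value $v_i(g)\ge0$ to each good $g$, and the value
$v_i(S)=\sum_{g\in S}v_i(g)$ to each \emph{bundle} $S\subseteq M$. An
\emph{allocation of $S$} is a partition $A=(A_1,\ldots,A_n)$ of $S$ in which
$A_i$ belongs to agent $i$. It is \emph{complete} when $S=M$. Parts of a
partition may be empty.

Agent $i$ \emph{envies} $A_j$ when $v_i(A_j)>v_i(A_i)$. The allocation is
\emph{EF1} if, for each agent $i$, each nonempty bundle $A_j$ contains a good
$g$ with $v_i(A_j\setminus\{g\})\le v_i(A_i)$.

\subsection{Query model}

The algorithm learns the valuations through \emph{value queries}, each of
which reveals one number $v_i(S)$. As in~\cite{DI26}, arithmetic operations
and comparisons on reals take unit time, bundles are written out
explicitly, and the time spent by the oracle is not counted. Ties and
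arbitrary choices are resolved by a fixed rule. We write $\log$ for $\log_2$.

\subsection{Envy cycles}

We use the procedure of Lipton et al.~\cite{LMMS04} in the following form.

\begin{lemma}[Envy-cycle elimination]
\label{lem:ece}
Let $B$ be an allocation of a set $S$, and let $F\subseteq M\setminus S$.
Given every agent's values for the bundles of $B$ and the goods of $F$, one
can compute in polynomial time, without queries, an allocation $A$ of
$S\cup F$ with the following properties.
\begin{enumerate}
\item[(a)] Each $A_j$ either is a bundle of $B$ or contains a good $g\in F$
  such that $v_i(A_j\setminus\{g\})\le v_i(A_i)$ for all $i$.
\item[(b)] If $B$ is EF1, then so is $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Insert the goods of $F$ one at a time. As long as every bundle is envied,
there is a cycle of agents in which each envies the bundle of the next, and
we let each of them take that bundle. An agent can move to a strictly better
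one of the same $n$ bundles at most $n-1$ times. So after fewer than $n^2$
exchanges some bundle is envied by nobody, and we add the next good to it.
All values needed are sums of the given ones.

No agent's value for her own bundle ever decreases. If $A_j$ received goods
and $g$ was the last of them, then nobody envied $A_j\setminus\{g\}$ when $g$
was added. This proves~(a). For~(b), it remains to consider a nonempty
$A_j$ that is a bundle of $B$. For each $i$, it contains a good $g$ with
$v_i(A_j\setminus\{g\})\le v_i(B_i)\le v_i(A_i)$.
\end{proof}

\section{Algorithm and analysis}
\label{sec:algorithm}

A \emph{balanced split} of $S\subseteq M$ is a partition
$(B_1,\ldots,B_n,F)$ of $S$ such that
\begin{equation}
 \label{eq:balanced}
 v_i(B_j)\le v_i(S)/n\qquad(i,j\in[n]).
\end{equation}
We call the sets $B_j$ its \emph{bases} and the goods of $F$ \emph{loose}.
By additivity, balanced splits of disjoint sets can be \emph{merged}: their
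componentwise union is a balanced split of the union of the sets. We first
construct balanced splits, then show how reserves turn one into an EF1
allocation, and finally find the reserves.

\subsection{Constructing a balanced split}

\begin{lemma}[Balanced split, after~\cite{DI26}]
\label{lem:split}
For every $S\subseteq M$, a balanced split with at most $n^2$ loose goods can
be computed in polynomial time with $O(n^3\log m)$ value queries.
\end{lemma}

\begin{proof}
We maintain a partition of $S$ into \emph{blocks}, whose values we query
when they are created, and shares $x_{Cj}\ge0$ satisfying
\begin{equation}
 \label{eq:consensus}
 \sum_{j}x_{Cj}=1\quad\text{for each block }C,
 \qquad
 \sum_{C}x_{Cj}\,v_i(C)=\frac{v_i(S)}{n}\quad\text{for all }i,j\in[n].
\end{equation}
A block is \emph{shared} if at least two of its shares are positive. Start
with the single block $S$ and all shares equal to $1/n$. Then perform the
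following two steps $\lceil\log m\rceil$ times.
\begin{enumerate}
\item Cut every shared block with at least two goods into halves whose sizes
  differ by at most one. Both halves inherit its shares, so
  \eqref{eq:consensus} still holds.
\item If there are now $k$ blocks, \eqref{eq:consensus} consists of $k+n^2$
  equations. While more than $k+n^2$ shares are positive, find by Gaussian
  elimination a nonzero solution $z$ of the homogeneous system that is
  supported on the positive shares. Since $\sum_j z_{Cj}=0$ for each $C$,
  some entry of $z$ is negative. Move $x$ in the direction $z$ until a
  positive share first becomes zero.
\end{enumerate}
Step~2 never makes a zero share positive, so it ends within $nk\le nm$ moves.
At that point at most $n^2$ blocks are shared, because each of the $k$ blocks
has a positive share. Each iteration therefore takes polynomial time and
at most $2n\cdot n^2$ queries.

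An unshared block never becomes shared, so after $t$ iterations every shared
block has at most $\lceil m/2^t\rceil$ goods. In the end, the union $F$ of the
shared blocks thus has at most $n^2$ goods. Let $B_j$ be the union of the
blocks with $x_{Cj}=1$. Then \eqref{eq:consensus}
implies~\eqref{eq:balanced}.
\end{proof}

\subsection{Completing the allocation}

Given a balanced split $(B_1,\ldots,B_n,F)$ of $R\subseteq M$, we call
distinct goods $h_1,\ldots,h_n\in M\setminus R$ \emph{reserves} for it if
\begin{equation}
 \label{eq:reserve}
 v_i(g)\le v_i(h_i)\qquad(i\in[n],\ g\in F).
\end{equation}

\begin{lemma}[Completion]
\label{lem:completion}
Let $h_1,\ldots,h_n$ be reserves for a balanced split $(B_1,\ldots,B_n,F)$ of
$R$, and let $A$ be obtained by inserting $F$ into the bases with
Lemma~\ref{lem:ece}. Then $(A_1\cup\{h_1\},\ldots,A_n\cup\{h_n\})$ is EF1.
\end{lemma}

\begin{proof}
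Fix an agent $i$ and put $c=v_i(A_i)+v_i(h_i)$. By Lemma~\ref{lem:ece}(a),
each $A_j$ either is a base or satisfies $v_i(A_j)\le v_i(A_i)+v_i(g)$ for
some $g\in F$. Hence \eqref{eq:balanced} and \eqref{eq:reserve} give
\[
 v_i(A_j)\le\max\{v_i(R)/n,\ c\}\qquad(j\in[n]).
\]
If $c<v_i(R)/n$, then all $n$ bundles are worth at most $v_i(R)/n$ to $i$, and
$A_i$ is worth strictly less. This is impossible, since they partition $R$.
So the maximum is $c$, and $v_i(A_j)\le v_i(A_i\cup\{h_i\})$ for all $j$. In
other words, removing $h_j$ ends any envy of $i$ toward $A_j\cup\{h_j\}$.
\end{proof}

\subsection{Choosing the reserves}

\begin{lemma}[Reserves]
\label{lem:reserves}
In polynomial time and with $O(n^4\log^2 m)$ value queries, one can compute a
set $H\subseteq M$, a balanced split $(B_1,\ldots,B_n,F)$ of $M\setminus H$,
reserves $h_1,\ldots,h_n\in H$ for it, and every agent's value for every good
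in $H\cup F$.
\end{lemma}

\begin{proof}
Let the agents take $n$ arbitrary distinct goods, one each, and query all
agents on them. The other goods form the \emph{pool} $U$. While $U$ is
nonempty, perform the following round.
\begin{enumerate}
\item Partition $U$ into $2n$ \emph{lots} of size at most
  $\lceil|U|/(2n)\rceil$. Split each lot by Lemma~\ref{lem:split}, and query
  all agents on all loose goods of these splits.
\item One after another, the agents each take their favorite among these
  loose goods that have not yet been taken, if any remain.
\item \emph{Accept} every lot from which nothing was taken. The untaken
  goods of the other lots form the new pool.
\end{enumerate}
At most $n$ lots are not accepted. Each of them has lost a good, so it
contributes at most $\lceil|U|/(2n)\rceil-1<|U|/(2n)$ goods to the new pool.
The pool therefore shrinks to less than half its size, and there are at most
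$\lceil\log m\rceil$ rounds. Each round takes polynomial time and
$2n\cdot O(n^3\log m)$ queries.

Let $H$ be the set of all goods taken, and let $h_i$ be agent $i$'s favorite
among those that she took herself. The accepted lots partition
$M\setminus H$, so merging their splits gives a balanced split
$(B_1,\ldots,B_n,F)$ of $M\setminus H$. A good $g\in F$ was available to every
agent in the round in which its lot was accepted. In that round, each agent
took a good that she values at least as much as $g$. This
proves~\eqref{eq:reserve}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{algorithm}
\label{alg:main}
Obtain $H$, $(B_1,\ldots,B_n,F)$, and $h_1,\ldots,h_n$ from
Lemma~\ref{lem:reserves}, and query all agents on the bases. Then:
\begin{enumerate}
\item Insert $F$ into the bases by envy-cycle elimination.
\item Give $h_i$ to agent $i$, for each $i\in[n]$.
\item Insert $H\setminus\{h_1,\ldots,h_n\}$ by envy-cycle elimination, and
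  return the result.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The allocation is EF1 after step~2 of Algorithm~\ref{alg:main} by
Lemma~\ref{lem:completion}. Step~3 makes it complete and keeps it EF1 by
Lemma~\ref{lem:ece}(b). The only queries beyond those of
Lemma~\ref{lem:reserves} are the $n^2$ queries on the bases, since every
later bundle consists of a base and some goods of $H\cup F$. The total is
$O(n^4\log^2 m)$. The running time is polynomial by Lemmas~\ref{lem:ece}
and~\ref{lem:reserves}.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The two logarithms in Theorem~\ref{thm:main} come from two nested halvings,
one of the pool and one of the shared blocks. The work done on a lot that
is not accepted is thrown away. Reusing it would be a natural approach to
the question in~\cite{DI26} of whether $\mathrm{poly}(n)\log m$ queries are
compatible with polynomial running time. We do not settle that question.

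\section*{Declaration of AI use}

The argument and the text of this paper were produced by Claude, an AI model.

\end{document}
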